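# Quasi-Valuations and V-Topologies on Division Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a division ring with a V-topology. We prove that either $D$ is a dense division subring of $\mathbb R$, $\mathbb C$ or $\mathbb H$, or the topology is induced by a total valuation ring. This extends the theorem of Kowalsky–Dürbaum and Fleischer from fields to all division rings, with no assumption on commutators, dimension, characteristic or center. In the second case we prove a Chevalley theorem: every bounded subring lies in a total valuation ring inducing the topology.

It follows that the ring of a nontrivial real quasi-valuation of bounded defect lies in a proper total valuation ring. We also show that a V-topology with a nonzero topologically nilpotent element fails to come from an absolute value exactly when it comes from an exceptional chain order of rank one.

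## §0 Introduction

A subring $O$ of a division ring $D$ is a *total valuation ring* if, for every $x\in D^\times$, it contains $x$ or $x^{-1}$. It is *invariant* if it is also stable under conjugation.

Let $\tau$ be a ring topology on $D$. A subset $S$ is *bounded* if for every neighborhood $U$ of $0$ there is a neighborhood $V$ of $0$ with $SV\cup VS\subseteq U$. One calls $\tau$ a *V-topology* if:

(V1) $\tau$ is Hausdorff and not discrete;

(V2) $(D\setminus U)^{-1}$ is bounded for every neighborhood $U$ of $0$.

We say that a total valuation ring $O$ *induces* $\tau$ if it is a bounded neighborhood of $0$. The sets $cO$, $c\in D^\times$, then form a neighborhood basis at $0$.

Kaplansky [Kap] introduced V-topologies in order to recognize valued division rings from their topology. For fields the answer was found in 1953 by Kowalsky and Dürbaum [KD] and by Fleischer [Fl]: every V-topology comes from an absolute value or a valuation. See [EP, Appendix B] for a proof.

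For division rings the classical criteria carry an invariance hypothesis, such as boundedness of the commutator subgroup or the existence of a bounded neighborhood of $0$ stable under conjugation (cf. [Kap], [KD], [War]). Topologies of non-invariant valuation rings were studied by Mathiak [Ma]; see also Hartmann [Ha]. The invariance hypothesis is a real restriction. Indeed, the exceptional chain orders discovered by Dubrovin (cf. [BD]) give V-topologies which have topologically nilpotent elements but come from no absolute value. To our knowledge, the description of V-topologies without such a hypothesis has remained open. We prove the following.

**Main Theorem.** *Let $\tau$ be a V-topology on a division ring $D$. Exactly one of the following holds.*

*(i) $(D,\tau)$ is isomorphic to a dense division subring of $\mathbb R$, $\mathbb C$ or $\mathbb H$.*

*(ii) $\tau$ is induced by a total valuation ring of $D$.*

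*In case (ii), every bounded multiplicatively closed subset of $D$ lies in a total valuation ring inducing $\tau$.*

The central case of the theorem is a statement about quasi-valuations. Following Sarussi [Sa], a *quasi-valuation* on $D$ with values in a totally ordered abelian group $\Gamma$ is a map $w:D\to\Gamma\cup\{\infty\}$ with
$$w(0)=\infty,\qquad w(xy)\ge w(x)+w(y),\qquad w(x+y)\ge\min\{w(x),w(y)\}.$$
These are also called pseudo-valuations (cf. [Co]). We always assume $w(\pm1)=0$. We say that $w$ has *bounded defect* if $w(x)+w(x^{-1})$ is bounded below on $D^\times$.

Sarussi proved that a quasi-valuation extending a valuation to a finite field extension is dominated by a valuation [Sa, Theorems 6.3 and 8.15]. His starting point is Chevalley's theorem, which places the ring of $w$ inside a valuation ring. Chevalley's theorem fails for total valuation rings, already in the rational quaternions at an odd prime. We show that it holds for quasi-valuations of bounded defect on arbitrary division rings.

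We use the following notation:

- $O_w=\{x\mid w(x)\ge0\}$ and $I_w=\{x\mid w(x)>0\}$;
- $J(O)$ is the maximal ideal of a total valuation ring $O$;
- $\rho(x)=\lim\|x^n\|^{1/n}$ is the spectral radius in a normed ring.

The paper is organized as follows. In section 1 we reduce to a complete norm for which $\|x\|\,\|x^{-1}\|$ is bounded. This reduction adapts familiar tools: the commutative argument, the construction of quasimorphisms from coarse orderings (cf. [BH]), and Aoki–Rolewicz renorming (cf. [KPR]). In section 2 we adjoin large finite sets of scalars, which the center of $D$ need not provide. In section 3 we show that, outside case (i), the norm may be taken ultrametric. In section 4 we construct the valuation ring. The elements $(1+\lambda x)^{-1}$ used there are suggested by Kronecker function rings (cf. [Gi]), and an extremal argument takes the place of Gauss' lemma. Section 5 completes the proof of the Main Theorem, and section 6 gives the classification and the domination theorem.

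## §1 From V-Topologies to Norms

In this section we reduce the Main Theorem to a problem about complete normed division rings. Finite sets are bounded, as are finite unions, sums and products of bounded sets. Until Proposition 1.3 has been proved, $\tau$ denotes a V-topology on $D$.

If $S$ is a bounded neighborhood of $0$, then the sets $cS$, $c\ne0$, form a basis at $0$, and every bounded set lies in one of them. Both facts follow from the definition, because every neighborhood of $0$ contains a nonzero element. For the same reason $D$ is not bounded.

**Lemma 1.1.** *(a) There is a bounded neighborhood $S$ of $0$ containing $x$ or $x^{-1}$ for every $x\in D^\times$.*

*(b) If a total valuation ring $O\neq D$ is a neighborhood of $0$, then it induces $\tau$.*

*Proof.* (a) Take a neighborhood $U$ of $0$ with $1\notin UU$, and put $S=\{0\}\cup(D\setminus U)^{-1}$. Then $S$ is bounded and contains $U$. If $x\notin S$, then $x^{-1}\in U\subseteq S$.

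(b) Fix $a\notin O$. For $0\ne x\in O$ we have $x^{-1}a\notin O$. Hence $O\subseteq\{0\}\cup a(D\setminus O)^{-1}$, which is bounded. Q.E.D.

**Definition 1.2.** A *norm* on a division ring is a subadditive, submultiplicative function $\|\cdot\|$ to $[0,\infty)$ which vanishes exactly at $0$ and satisfies $\|\pm1\|=1$. For $C\ge1$, we call it a *$C$-norm* if
$$\|x\|\,\|x^{-1}\|\le C\qquad(x\ne0).$$
Equivalently, $\|xy\|\ge C^{-1}\|x\|\,\|y\|$ for all $x,y$. Two nonnegative functions are *equivalent* if each is bounded by a constant multiple of the other.

**Proposition 1.3.** *Let $B\subseteq D$ be bounded. Either $B$ lies in a total valuation ring inducing $\tau$, or $\tau$ is defined by a $C$-norm for some $C$.*

*Proof.* Take $S$ as in Lemma 1.1 and put $T=S\cup(1+S)\cup B\cup\{-1\}$. Let $O=\bigcup_{n\geq 0}T^n$, where $T^n$ is the set of products of $n$ elements of $T$. Given nonzero $x,y\in D$, we may assume after interchanging them that $x^{-1}y\in S$. Then
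$$x+y=x(1+x^{-1}y)\in xT.\tag{1}$$
Thus $O$ is a total valuation ring. If $O\ne D$ we are done by Lemma 1.1(b), so assume $O=D$.

For $x,y\ne0$ put
$$L(x)=\min\{n\ge0\mid x\in T^n\},\qquad \psi(x)=L(x)-L(x^{-1}),\qquad d(x,y)=L(x^{-1}y).$$
The function $d$ satisfies the triangle inequality, and $\min\{d(x,y),d(y,x)\}\le1$. We claim that
$$|\psi(ab)-\psi(a)-\psi(b)|\le3\qquad(a,b\in D^\times).\tag{2}$$

Any three nonzero elements can be labelled $x,y,z$ so that $d(y,x)\le1$ and $d(z,y)\le1$. Let $n=d(x,z)$, and choose $x=x_0,\dots,x_n=z$ with $d(x_i,x_{i+1})\le1$. Let $i$ be least with $d(x_i,y)\le1$. Then $d(x,y)\le i+1$. If $i>0$, then $d(y,x_{i-1})\le1$, so $d(y,z)\le n-i+2$. This bound also holds for $i=0$, since $d(y,x)\le1$. Therefore
$$0\le d(x,y)+d(y,z)-d(x,z)\le3,\qquad 0\le d(z,y)+d(y,x)-d(z,x)\le2 .$$
Subtracting gives $|\psi(x^{-1}y)+\psi(y^{-1}z)+\psi(z^{-1}x)|\le3$. The left side does not depend on the labelling, so the triple $1,a,ab$ gives (2).

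Put $|x|=2^{\psi(x)/4}$ and $|0|=0$. By (1) and (2),
$$\tfrac12|x||y|\le|xy|\le2|x||y|,\qquad |x+y|\le2\max\{|x|,|y|\}.\tag{3}$$
Each $T^n$ is bounded, and each bounded set lies in some $cS$, hence in some $T^n$. Since $\psi\le L\le\max\{1,\psi+1\}$, a set is bounded if and only if $|\cdot|$ is bounded on it. In particular $|\cdot|$ takes arbitrarily large values, and so arbitrarily small nonzero values. A large ball $\{x\mid |x|\le r\}$ is a bounded neighborhood of $0$, so its nonzero left multiples form a basis at $0$. By (3), the balls form a basis as well.

Next, $|\sum x_i|\le4\sum|x_i|$. To see this, give each nonzero term a weight, namely the least integral power of $2$ that is at least $|x_i|$. Repeatedly replace two terms of equal weight by their sum, with twice that weight. The total weight is unchanged, and by (3) each term is still bounded by its weight. Once the weights are distinct, add the terms in increasing order of weight. By (3), the sum is bounded by twice the largest weight.

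Consequently $|x|_1=\inf\{\sum|x_i| : x=\sum\pm x_i\}$ is subadditive, symmetric and equivalent to $|\cdot|$. The function
$$\|x\|=\sup_{y\ne0}|xy|_1/|y|_1$$
is a norm. By (3) it is equivalent to $|\cdot|$, so it is a $C$-norm defining $\tau$. Q.E.D.

**Lemma 1.4.** *Let $D$ have a $C$-norm.*

*(a) The completion of $D$ is a division ring with a $C$-norm.*

*(b) We have $C^{-1}\|x\|\le\rho(x)\le\|x\|$, and $\rho$ is an absolute value on every commutative subfield.*

*(c) Suppose $D$ is complete, and let $k$ be the closure of its prime field. Either $D$ is topologically isomorphic to $\mathbb R$, $\mathbb C$ or $\mathbb H$, or $k$ is $\mathbb Q_p$, $\mathbb F_p$, or $\mathbb Q$ with the trivial absolute value.*

*Proof.* (a) If a Cauchy sequence $x_n$ is bounded away from $0$, then $x_n^{-1}$ is bounded. It is Cauchy because $x_n^{-1}-x_m^{-1}=x_n^{-1}(x_m-x_n)x_m^{-1}$.

(b) The inequalities follow from $C^{1-n}\|x\|^n\le\|x^n\|\le\|x\|^n$. For commuting $x,y$, the inequality $\|x^ny^n\|\geq C^{-1}\|x^n\|\|y^n\|$ gives $\rho(xy)=\rho(x)\rho(y)$, and the binomial theorem gives $\rho(x+y)\le\rho(x)+\rho(y)$.

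(c) By Ostrowski's classification of absolute values on $\mathbb Q$, it remains to treat $k=\mathbb R$. The closed subfield generated by any element is then complete and archimedean, so it is $\mathbb R$ or $\mathbb C$, again by a theorem of Ostrowski. Hence $D$ is an algebraic division algebra over $\mathbb R$. By Frobenius' theorem it is $\mathbb R$, $\mathbb C$ or $\mathbb H$. A finite dimensional real vector space has only one Hausdorff vector space topology. Q.E.D.

We call a complete $C$-normed division ring *nonarchimedean* if the second alternative of (c) holds. This does not yet mean that its norm is ultrametric.

## §2 Test Extensions

In this section we provide enough scalars for interpolation and general position arguments.

**Definition 2.1.** Let $D$ have a $C$-norm. A *test extension of width $q$* consists of a division ring $E\supseteq D$, a commutative local subring $A\subseteq E$ whose residue field has at least $q$ elements, and a function $N:E\to[0,\infty)$, such that:

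(T1) $N$ is subadditive and vanishes exactly at $0$;

(T2) for $g\in D$ and $z\in E$, both $N(gz)$ and $N(zg)$ lie between $C^{-1}\|g\|N(z)$ and $\|g\|N(z)$;

(T3) $N(zaz')\le N(zz')$ for $a\in A$ and $z,z'\in E$;

(T4) $\kappa=\sup_{z\ne0}N(z)N(z^{-1})$ is finite.

The extension is *central* if $A$ is central in $E$. It is *ultrametric* if $N(z+z')\le\max\{N(z),N(z')\}$. We write $\Lambda$ for a set of $q$ elements of $A$ with distinct residues.

Equality holds in (T3) when $a\in A^\times$, and in particular when $a$ is a difference of distinct elements of $\Lambda$. The constant in (T2) is that of $D$, whereas $\kappa$ may depend on the extension. Our estimates will not depend on the size of $\kappa$.

**Remark 2.2.** Suppose that $N_0:E\to[0,\infty)$ satisfies (T1), (T2) and (T4). Let $U\supseteq A$ be a multiplicative submonoid of $E$ stable under conjugation, and suppose that $N_0(uz)\le cN_0(z)$ for a constant $c$ and all $u\in U$, $z\in E$. Then
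$$N(z)=\sup_{u\in U}N_0(uz)$$
satisfies (T1)–(T4). Indeed, $N$ is equivalent to $N_0$. Property (T2) follows from $Ug=gU$, and (T3) from $zaz'=(zaz^{-1})zz'$. If $N_0$ is ultrametric, so is $N$.

*For the rest of this section, $D$ is complete and nonarchimedean.* If $k=\mathbb Q$, then Remark 2.2 with $E=D$ and $U=A=\mathbb Q$ gives a central test extension of every width.

Suppose that $k=\mathbb F_p$ or $\mathbb Q_p$. For a prime $\ell$, let $K_\ell$ be the unramified extension of $k$ of degree $\ell$, and let $A_\ell$ be its valuation ring. In characteristic $p$ this means $A_\ell=K_\ell=\mathbb F_{p^\ell}$. Fix a basis $e_1,\dots,e_\ell$ of $A_\ell$ over the valuation ring of $k$.

**Proposition 2.3.** *For each prime $\ell$, at least one of the following holds.*

*(a) $K_\ell$ embeds in $D$ over $k$. In this case $\|a\|\le C$ for all $a\in A_\ell$.*

*(b) $D$ has a central test extension of width $p^\ell$, which is ultrametric if the norm of $D$ is.*

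*Proof.* The bound in (a) follows from Lemma 1.4(b), since $\rho|_k$ extends uniquely to $K_\ell$. Assume that there is no embedding. Let $Z$ be the center of $D$ and put $E=D\otimes_kK_\ell$.

As $K_\ell/k$ is Galois of prime degree, $Z\otimes_kK_\ell$ is a field. Hence $E$ is simple Artinian, say $E\cong M_r(E')$ with $E'$ a division ring. Its simple module has dimension $\ell/r$ over $D$. If $r=\ell$, the action of $K_\ell$ on this module embeds $K_\ell$ in $D^{\mathrm{op}}$, hence in $D$. Thus $r=1$ and $E$ is a division ring.

Put $N_0(\sum z_i\otimes e_i)=\max\|z_i\|$. Then (T1) and (T2) hold, $E$ is complete, $A_\ell$ is bounded, and $N_0(zz')\le cN_0(z)N_0(z')$ for some $c$. By Remark 2.2 with $U=A_\ell$, it suffices to prove (T4) for $N_0$.

Fix a nonprincipal ultrafilter on $\mathbb N$. Let $\Delta$ be the ring of bounded sequences in $D$, modulo those tending to $0$ along the ultrafilter. It is a division ring because the norm is a $C$-norm. The same construction applied to $E$ gives $\Delta\otimes_kK_\ell$. This ring is semisimple Artinian, since $K_\ell/k$ is separable.

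We claim that its only idempotents are $0$ and $1$. For $e\in E$ put $d=e^2-e$ and $e'=3e^2-2e^3$. Then
$$e'-e=(1-2e)d,\qquad e'^2-e'=d^2(4d-3).$$
So if $e$ lies in a fixed bounded set and $d$ is small enough, the iteration $e\mapsto e'$ converges in $E$ to an idempotent at distance $O(N_0(d))$ from $e$. That idempotent is $0$ or $1$. Applying this to the terms of a representing sequence proves the claim. Hence $\Delta\otimes_kK_\ell$ is a division ring.

Suppose now that $N_0(z_n)N_0(z_n^{-1})\to\infty$. By (T2), this persists when each $z_n$ is multiplied on the left by the inverse of its largest coordinate. We may therefore assume $1\le N_0(z_n)\le C$ and $N_0(z_n^{-1})\to\infty$. The class of $(z_n)$ is invertible, so there is a bounded sequence $(y_n)$ with $d_n=1-z_ny_n\to0$ along the ultrafilter. From $z_n^{-1}=y_n+z_n^{-1}d_n$ we get
$$\bigl(1-cN_0(d_n)\bigr)N_0(z_n^{-1})\le N_0(y_n),$$
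a contradiction. Q.E.D.

## §3 The Ultrametric Inequality

In this section we replace a nonarchimedean $C$-norm by an ultrametric one. Over a field this is done with the binomial theorem. Here we use polynomial interpolation. Put $\varepsilon=1/(16C^2)$.

**Lemma 3.1.** *There is an integer $m_0$, depending only on $C$, with the following property. Let $m\ge m_0$, and let $D$ be a $C$-normed division ring having a central test extension of width $q>3m^2$. Then $1$ is not a sum of $m$ elements of $D$ of norm at most $\varepsilon$.*

*Proof.* Suppose $1=y_1+\dots+y_m$ with $\|y_j\|\le\varepsilon$. Put $s_j=y_1+\dots+y_j$ and $s_0=0$. Let $i$ be least such that $\|s_j\|>1/(4C)$ for all $j\ge i$. Then $i\geq1$ and $\|s_i\|\le1/(2C)$. For $i\le j<m$ put $x_j=s_j^{-1}y_{j+1}$. We have $\|x_j\|\le\frac14$, and
$$h=(1+x_i)\cdots(1+x_{m-1})=s_i^{-1}$$
has norm at least $2C$. Hence $\|h^m\|\ge2^m$.

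Let $X$ be a central variable, put $n=m^2$, and define
$$f(X)=\bigl((1+x_iX)\cdots(1+x_{m-1}X)\bigr)^m .$$
Then $\deg f\le n$, $f(0)=1$ and $f(1)=h^m$. Write $f^{-1}=\sum c_jX^j$ in $D[[X]]$, and put $P_d=\sum_{j\le d}c_jX^j$. Multiplying at most $n$ geometric series gives $\sum\|c_j\|2^j\le2^n$. Therefore $\sum_{j>2n}\|c_j\|\le2^{-n}$.

The sum of the norms of the coefficients of $1-P_df$ tends to $0$ as $d\to\infty$. By (T2) and (T3), it follows that $N(y-P_d(\lambda)f(\lambda)y)\to0$ for all $\lambda\in A$ and $y\in E$. Thus $f(\lambda)\ne0$ and $P_d(\lambda)y\to f(\lambda)^{-1}y$. In particular,
$$N\bigl(f(\lambda)^{-1}y-P_{2n}(\lambda)y\bigr)\le2^{-n}N(y).\tag{4}$$

Let $H\in E[X]$ have degree at most $d$, and let $a\in A$. Lagrange's formula expresses $H(a)$ as an $A$-linear combination of the values of $H$ at any $d+1$ points of $\Lambda$. So for all but at most $d$ elements $\lambda\in\Lambda$,
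$$N(H(\lambda))\ge N(H(a))/(d+1).$$

Fix $z\in E^\times$. Apply this to $zf(X)$ with $a=1$, and to $P_{2n}(X)z^{-1}$ with $a=0$. Since $q>3n$, one $\lambda\in\Lambda$ satisfies both inequalities. By (T2) and (4), the element $z'=zf(\lambda)$ satisfies
$$N(z')N(z'^{-1})\ \ge\ \frac{2^m}{C(m^2+1)}\left(\frac1{2m^2+1}-2^{-m^2}\right)N(z)N(z^{-1}).$$
Choose $m_0$ so that the factor on the right is at least $2$ for $m\ge m_0$. Taking the supremum over $z$ gives $\kappa\ge2\kappa$, contrary to (T4). Q.E.D.

**Theorem 3.2.** *In a complete nonarchimedean $C$-normed division ring $D$, every finite sum satisfies*
$$\Bigl\|\sum x_i\Bigr\|\le16C^3\max\|x_i\| .$$

*Proof.* If $s=\sum x_i$ violates the inequality, then $1=\sum s^{-1}x_i$ and each term has norm at most $\varepsilon$. So suppose that $1=y_1+\dots+y_m$ with $\|y_j\|\le\varepsilon$. After adding zeros we may assume $m\ge m_0$. If $k=\mathbb Q$, this contradicts Lemma 3.1.

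Otherwise, for a prime $\ell$ put $r=2+\lceil\log_2\ell\rceil$. The number $m^r$ grows polynomially in $\ell$, so we can choose $\ell$ with $p^\ell>3m^{2r}$. By Lemma 3.1 and Proposition 2.3, $K_\ell$ embeds in $D$. Let $D_0$ be its centralizer. This is a $C$-normed division ring. By Remark 2.2 with $U=A_\ell$, it is a central test extension of itself, of width $p^\ell$.

Let $e_1^*,\dots,e_\ell^*$ be the basis dual to $e_1,\dots,e_\ell$ under the trace form. It lies in $A_\ell$ because $K_\ell/k$ is unramified. We have the standard identities
$$\sum e_ie_i^*=1,\qquad \sum ae_i\otimes e_i^*=\sum e_i\otimes e_i^*a\quad(a\in K_\ell).$$
They show that the additive map $\pi(y)=\sum e_iye_i^*$ takes $D$ into $D_0$ and fixes $1$. Moreover $\|\pi(y)\|\le\ell C^2\|y\|$.

Expand $1=(y_1+\dots+y_m)^r$ and apply $\pi$. This writes $1$ as a sum of $m^r$ elements of $D_0$, each of norm at most $\ell C^2\varepsilon^r\le\varepsilon$. That contradicts Lemma 3.1 for $D_0$. Q.E.D.

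**Corollary 3.3.** *Let $D$ be as in Theorem 3.2, and let $B$ be a bounded multiplicative submonoid of $D$. There is an equivalent ultrametric norm whose closed unit ball contains $B$.*

*Proof.* Define
$$|x|_1=\inf\Bigl\{\max\|x_i\| : x=\sum x_i\Bigr\},\qquad |x|_2=\sup_{b\in B}|bx|_1,\qquad \|x\|'=\sup_{y\ne0}\frac{|xy|_2}{|y|_2}.$$
All three functions are ultrametric. By Theorem 3.2 the first is equivalent to $\|\cdot\|$, and hence so are the other two. The last is a norm, and $\|b\|'\le1$ for $b\in B$ because $Bb\subseteq B$. Q.E.D.

An equivalent norm is again a $C$-norm, for a new constant $C$.

## §4 Constructing the Total Valuation Ring

In this section we choose one of $x,x^{-1}$ for every $x\neq0$, in such a way that all products of the chosen elements stay bounded. *Throughout, $D$ is complete for an ultrametric $C$-norm.* In particular, $D$ is nonarchimedean.

We first show that noncentral copies of $A_\ell$ can also serve as scalars.

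**Lemma 4.1.** *$D$ has ultrametric test extensions of arbitrarily large width.*

*Proof.* By section 2, it suffices to construct one of width $p^\ell$ when $K_\ell\subseteq D$. Write $A=A_\ell$ and $q=p^\ell$. Let $U$ be the multiplicative monoid generated by all conjugates of $A$. We show that $U$ is bounded. Remark 2.2 then applies with $E=D$.

Fix $g_1,\dots,g_m\in D^\times$. For $a\in A^m$ put
$$H(a)=(g_1a_1g_1^{-1})\cdots(g_ma_mg_m^{-1}),\qquad H'(a)=(g_ma_mg_m^{-1})\cdots(g_1a_1g_1^{-1}).$$
Since $A$ is compact, $\|H\|$ and $\|H'\|$ attain maxima $M,M'\ge1$. We choose $u_1,u_2,\ldots\in A^\times$ successively, so that fixing $a_j=u_j$ in $H$ and $a_j=u_j^{-1}$ in $H'$ lowers neither maximum.

Suppose $u_1,\dots,u_{j-1}$ have been chosen. The values of $a_j$ that lower the maximum of $\|H\|$ form a proper open additive subgroup of $A$, because $H$ is additive in $a_j$ and the norm is ultrametric. This subgroup lies in a subgroup of index $p$, which contains $pA$. Hence it meets at most $q/p-1$ nonzero classes of $A/pA=\mathbb F_q$. The same holds for $H'$. Since $2(q/p-1)<q-1$, a suitable $u_j$ exists.

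At the end, $MM'=\|H(u)\|\,\|H(u)^{-1}\|\le C$. Therefore $M\le C$. Q.E.D.

**Lemma 4.2.** *Take an ultrametric test extension of width $q\ge2$, and subsets $\Lambda_1,\dots,\Lambda_m\subseteq\Lambda$ of size at least $q-1$. For $a_j,x_j\in E$ put*
$$H(\lambda)=a_0(1+\lambda_1x_1)a_1\cdots(1+\lambda_mx_m)a_m,\qquad M=\max_{\sigma\in\{0,1\}^m}N(a_0x_1^{\sigma_1}a_1\cdots x_m^{\sigma_m}a_m).$$
*Then $N(H(\lambda))\le M$ for all $\lambda\in\prod\Lambda_j$. The proportion of $\lambda$ for which the inequality is strict is at most $m/(q-1)$.*

*Proof.* The inequality follows by expanding the product and using (T3).

Let $m=1$, and suppose the inequality is strict at two distinct points $\lambda,\lambda'$. Then $N(a_0x_1a_1)=N(a_0(\lambda-\lambda')x_1a_1)<M$. Since $a_0a_1=H(\lambda)-a_0\lambda x_1a_1$, we also have $N(a_0a_1)<M$. This contradicts the definition of $M$.

In general, start from a monomial attaining $M$, and replace its factors $x_j^{\sigma_j}$ by $1+\lambda_jx_j$ one at a time. By the case $m=1$, at each step at most one choice of $\lambda_j$ lowers the value of $N$. Q.E.D.

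The next proposition is the main step of the proof.

**Proposition 4.3.** *Let $x_1,\dots,x_m\in D^\times$. There are signs $s_j\in\{\pm1\}$, with $s_j=1$ whenever $\|x_j\|\le1$, such that*
$$\bigl\|x_{j_r}^{s_{j_r}}\cdots x_{j_1}^{s_{j_1}}\bigr\|\le2C\qquad\text{for all }1\le j_1<\dots<j_r\le m .$$

*Proof.* Take an ultrametric test extension of width $q>1+2m3^m$. Choose $z\in E^\times$ with
$$N(z)N(z^{-1})>\kappa/2.$$
Let $\Lambda_j=\{\lambda\in\Lambda\mid1+\lambda x_j\ne0\}$. For $\lambda,\mu\in\prod\Lambda_j$ and $g\in\prod\{1,x_j,x_j^{-1}\}$ define
$$h_g=\prod_{j=1}^m g_j(1+\mu_jx_j)(1+\lambda_jx_j)^{-1},$$
with the factors in increasing order of $j$.

For fixed $g$ and $\lambda$, the element $zh_g$ is a function of $\mu$ of the form treated in Lemma 4.2. For fixed $g$ and $\mu$, the element $h_g^{-1}z^{-1}$ is such a function of $\lambda$. There are at most $3^m$ choices of $g$. By the choice of $q$, we can therefore fix one pair $(\lambda,\mu)$ at which equality holds in Lemma 4.2 for both functions and for every $g$.

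Put $u_j=(1+\lambda_jx_j)^{-1}$. The first equality gives
$$N(zh_g)\ge N\bigl(z\,g_1x_1^{\sigma_1}u_1\cdots g_mx_m^{\sigma_m}u_m\bigr)\qquad\text{for all }\sigma\in\{0,1\}^m.\tag{5}$$
The second shows that $N(h_g^{-1}z^{-1})$ is at least the value obtained by substituting $\mu$ for $\lambda$. By (T2),
$$N(h_g^{-1}z^{-1})\ge N(g_m^{-1}\cdots g_1^{-1}z^{-1})\ge C^{-1}\|g_m^{-1}\cdots g_1^{-1}\|\,N(z^{-1}).\tag{6}$$

We now choose the signs. Put $z_0=z$. We select $\nu_j\in\{0,1\}$ successively so that $z_j=z_{j-1}x_j^{\nu_j}u_j$ satisfies $N(z_j)\ge N(z_{j-1})$. This is possible, because $1=u_j+\lambda_jx_ju_j$ and (T3) give
$$N(z_{j-1})\le\max\{N(z_{j-1}u_j),\,N(z_{j-1}x_ju_j)\}.$$
If $\|x_j\|\le1$, we use $1=u_j+u_j\lambda_jx_j$ instead. By (T2) and (T3), this gives $N(z_{j-1})\le N(z_{j-1}u_j)$, and we take $\nu_j=0$. Define $s_j=1-2\nu_j$.

Let $I=\{j_1,\dots,j_r\}$. Put $g_j=x_j^{-s_j}$ for $j\in I$, and $g_j=1$ otherwise. Put $\sigma_j=1-\nu_j$ for $j\in I$, and $\sigma_j=\nu_j$ otherwise. Then $g_jx_j^{\sigma_j}=x_j^{\nu_j}$ for every $j$. Hence (5) gives $N(zh_g)\ge N(z_m)\ge N(z)$. Together with (6),
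$$\kappa\ \ge\ N(zh_g)\,N\bigl((zh_g)^{-1}\bigr)\ \ge\ \frac{\kappa}{2C}\,\bigl\|x_{j_r}^{s_{j_r}}\cdots x_{j_1}^{s_{j_1}}\bigr\| .$$
Dividing by $\kappa$ finishes the proof. Q.E.D.

**Theorem 4.4.** *The closed unit ball of $D$ lies in a total valuation ring on which the norm is bounded.*

*Proof.* Let $Y\subseteq D^\times$ be finite and let $r\ge1$. Apply Proposition 4.3 to a sequence made of $r2^{|Y|}$ consecutive lists of the elements of $Y$. Each list receives a sign function $Y\to\{\pm1\}$, and some function $s$ occurs at least $r$ times. By taking at most one factor from each of these lists, we obtain every product of at most $r$ elements of $\{x^{s(x)}\mid x\in Y\}$, in any order and with repetitions. All these products therefore have norm at most $2C$.

By compactness of $\{\pm1\}^{D^\times}$, there is a single function $s:D^\times\to\{\pm1\}$ such that $s(x)=1$ whenever $\|x\|\le1$, and all finite products of elements $x^{s(x)}$ have norm at most $2C$. The additive group generated by these products is a ring containing the unit ball. It contains $x$ or $x^{-1}$ for each $x\ne0$. By the ultrametric inequality, its elements have norm at most $2C$. Q.E.D.

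## §5 The Main Theorem

In this section we combine the preceding results.

*Proof of the Main Theorem.* In case (i) the integers are unbounded, so there is no bounded subring. Thus (i) and (ii) exclude each other.

Assume that (i) fails. Let $B$ be a bounded multiplicatively closed set, for example $\{1\}$. We may assume $1\in B$. We must find a total valuation ring that contains $B$ and induces $\tau$.

By Proposition 1.3, we may assume that $\tau$ is defined by a $C$-norm. By Lemma 1.4, the completion $\widehat D$ is a nonarchimedean $C$-normed division ring. By Corollary 3.3, we may assume that its norm is ultrametric and at most $1$ on $B$. Let $\widehat O$ be the ring given by Theorem 4.4. Then $\widehat O\cap D$ is a total valuation ring of $D$ which contains $B$ and is a bounded neighborhood of $0$. Q.E.D.

**Corollary 5.1.** *Let $D$ have a V-topology which is not of type (i). Then:*

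*(a) the open additive subgroups form a basis at $0$, so $D$ is totally disconnected;*

*(b) sums and products of topologically nilpotent elements are topologically nilpotent.*

*Proof.* Let $O$ induce the topology. The groups $cO$ give (a).

If $x\ne0$ and $x^n\to0$, then the powers of $x^{-1}$ are unbounded, so $x\in O$. The same holds for all conjugates of $x$. Hence $x$ lies in the bounded ring $R=\bigcap_{g\ne0}gOg^{-1}$, which is stable under conjugation. If $y$ is also topologically nilpotent, then $(xy)^n\in x^nR$ and $(x+y)^{2n}\in x^nR+y^nR$. This proves (b). Q.E.D.

## §6 Classification and Domination

In this section we determine which valuation rings occur, and then return to quasi-valuations. Ideals are two-sided. The following elementary lemma is essentially known (cf. [Ma]).

**Lemma 6.1.** *Let $O\ne D$ be a total valuation ring, and let $I_0$ be the intersection of its nonzero ideals. Then $O$ induces a V-topology if and only if $I_0=0$. If $I_0\ne0$, then $I_0$ is completely prime.*

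*Proof.* Suppose $O$ induces a V-topology. As $O$ is bounded, each $cO$ with $c\neq0$ contains the ideal generated by a sufficiently small nonzero element. So $I_0=0$.

Conversely, suppose $I_0=0$. For $0\ne x\in O$ choose a nonzero ideal $I$ with $x\notin I$. Then $I\subseteq xO\cap Ox$. Hence $x^{-1}II'$ and $I'Ix^{-1}$ lie in $I'$ for every ideal $I'$. It follows that the nonzero ideals form a basis at $0$ of a nondiscrete Hausdorff ring topology on $D$, in which $O$ is bounded. If $I$ is an ideal and $0\ne a\in I$, then $(D\setminus I)^{-1}\subseteq Oa^{-1}$. This gives (V2).

Finally, suppose $I_0\ne0$. Then $I_0^2=I_0$. For $a\in O\setminus I_0$ we have $I_0\subseteq aO$, so $I_0=aI_0$. If $a,b\in O\setminus I_0$, then $I_0=abI_0$, which forces $ab\notin I_0$. Q.E.D.

A total valuation ring $O$ has *rank one* if $J(O)$ is its only nonzero completely prime ideal. The overrings of $O$ in $D$ correspond bijectively, by localization, to its completely prime ideals (cf. [Ma]). So $O$ has rank one if and only if it is a maximal proper subring of $D$.

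Brungs and Dubrovin [BD], who call total valuation rings *chain orders*, proved that one of rank one is of one of three kinds:

- *invariant*, in which case it is the ring of a real valuation;
- *nearly simple*, in which case its only ideals are $0$, $J(O)$ and $O$;
- *exceptional*, meaning that it has a prime ideal which is not completely prime.

Exceptional rings exist. Examples are constructed in [BD] from the universal covering group of $SL_2(\mathbb R)$.

**Theorem 6.2.** *Every V-topology $\tau$ on a division ring $D$ belongs to exactly one of the following classes.*

1. *$\tau$ comes from an embedding of $D$ in $\mathbb H$.*
2. *$\tau$ is defined by a real valuation.*
3. *$\tau$ is induced by an exceptional total valuation ring of rank one.*
4. *Every bounded subset of $D$ lies in a total valuation ring inducing $\tau$.*

*Class 4 consists of the V-topologies with no nonzero topologically nilpotent element. Every exceptional ring of rank one induces a V-topology.*

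*Proof.* If there is no nonzero topologically nilpotent element, then $\tau$ is not defined by a norm, and it is in class 4 by Proposition 1.3. If $t\ne0$ is topologically nilpotent, then $t^{-1}$ lies in no bounded subring. So $\tau$ is not in class 4, and it is defined by a $C$-norm.

In the latter case, suppose $\tau$ is not in class 1. On a bounded subring we have $\rho\le1$, hence $\|\cdot\|\le C$. By the Main Theorem and Zorn's lemma, some maximal bounded subring $O$ is a total valuation ring inducing $\tau$. By Lemma 1.1(b), $O$ is a maximal proper subring, so it has rank one. By Lemma 6.1 it is not nearly simple. Thus $\tau$ is in class 2 or 3.

Class 1 has no bounded subring, so it is disjoint from the others. In classes 2 and 3 there is a bounded maximal proper subring $O$. For $x\notin O$, the set $O\cup\{x\}$ then shows that $\tau$ is not in class 4. If a real valuation defines $\tau$, its ring contains every bounded subring. It is then the only rank one ring inducing $\tau$, and it is invariant. Hence classes 2 and 3 are disjoint.

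Finally, an exceptional ring of rank one has a nonzero ideal strictly inside $J(O)$. So $I_0\ne J(O)$, and Lemma 6.1 gives $I_0=0$. Q.E.D.

Thus, among V-topologies with a nonzero topologically nilpotent element, those of class 3 are exactly the ones that come from no absolute value.

We end with the noncommutative counterpart of [Sa, Theorems 6.3 and 8.15].

**Theorem 6.3.** *Let $w:D\to\Gamma\cup\{\infty\}$ be a quasi-valuation which is not bounded above on $D^\times$. Suppose that $w(x)+w(x^{-1})\ge-\delta$ for some $\delta\in\Gamma$ and all $x\ne0$.*

*(a) $O_w$ lies in a total valuation ring $O\neq D$ on which $w$ is bounded below.*

*Assume now that $\Gamma=\mathbb R$, and put $u(x)=\lim w(x^n)/n$.*

*(b) We have $w\le u\le w+\delta$, and*
$$I_w\subseteq\{x\mid u(x)>0\}\subseteq J(O)\subseteq O\subseteq\{x\mid u(x)\ge0\}.$$

*(c) Suppose that $w$ extends a valuation $v$ of a central subfield $F$, and that $v(F^\times)$ is dense in $\mathbb R$. Then $u$ is a valuation of $D$ which extends $v$ and dominates $w$.*

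*Proof.* (a) The sets $\{x\mid w(x)>\gamma\}$ define a nondiscrete Hausdorff ring topology. Its bounded sets are those on which $w$ is bounded below. If $w(x)\le\gamma$, then $w(x^{-1})\ge-\gamma-\delta$, so (V2) holds. Since $O_w$ is a bounded subring, case (ii) of the Main Theorem applies.

(b) The function $e^{-w}$ is a $C$-norm with $C=e^\delta$, and its spectral radius is $e^{-u}$. Lemma 1.4(b) gives the inequalities. Elements of $O$ have bounded powers, so $u\ge0$ on $O$. If $x\ne0$ and $u(x)>0$, then $u(x^{-1})<0$. Hence $x^{-1}\notin O$, that is, $x\in J(O)$.

(c) Clearly $u$ extends $v$. By Lemma 1.4(b), $u$ is a valuation on each commutative subfield. Let $x,y\in D^\times$ and $\eta>0$. Choose $a,b\in F^\times$ such that $u(ax)$ and $u(by)$ lie in $(0,\eta)$. By (b), $ax$ and $by$ lie in $O$, and so $u(abxy)\ge0$. This gives
$$u(xy)\ge u(x)+u(y)-2\eta.$$
Letting $\eta\to0$, we get $u(xy)\geq u(x)+u(y)$. The same inequality for $y^{-1},x^{-1}$ gives equality. Finally,
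$$u(x+y)=u(x)+u(1+x^{-1}y)\ge\min\{u(x),u(y)\}.$$
Q.E.D.

**Example 6.4.** In general, the total valuation ring in Theorem 6.3 cannot be replaced by a dominating real valuation. Take a topology of class 3. By Proposition 1.3 and Corollary 3.3, it is defined by a real quasi-valuation $w$ of bounded defect. If a real valuation $u$ satisfied $u\ge w$, then
$$u(x)=-u(x^{-1})\le-w(x^{-1})\le w(x)+\delta .$$
So $u$ would define the same topology, contrary to Theorem 6.2.
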